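\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[Exceptional flat surfaces]{A short proof of the representation theorem for exceptional flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Given a flat Riemannian surface $(M,g)$ with smooth nonempty boundary, we look for a function $u$, smooth up to the boundary, such that
\[
\Delta_g u = 0 \quad \mbox{and} \quad u>0 \quad \mbox{in } M \, ,
\qquad
u = 0 \quad \mbox{and} \quad \|\nabla u\|_g = 1 \quad \mbox{on } \partial M \, .
\]
Any other nonzero constant Neumann data reduce to these after scaling $u$. The following terminology is due to L. Hauswirth, F. H\'elein and F. Pacard \cite{HHP}.

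\begin{definition}
A solution $u$ of this problem is a {\em roof} function, and a flat surface which carries one is {\em exceptional}.
\end{definition}

Guided by an analogy with minimal surfaces, these authors obtained an explicit formula for the simply connected exceptional surfaces which have finitely many ends and whose isometric immersion $F$ in $\mathbb C$ is proper, has regular ends and has bounded valence \cite[Theorem 5.1]{HHP}. Their proof goes through a capacity estimate, a study of the corner made by the boundary at each end, Picard's theorem, and a count of zeros and poles. The main difficulty is to rule out an essential singularity of the complex gradient $h$ of $u$ at the ends.

The same difficulty was later met in the classification of exceptional domains of the plane. D. Khavinson, E. Lundberg and R. Teodorescu use the Herglotz formula and the inner-outer factorization, and they exclude a singular factor of $h$ by assuming that the domain is a Smirnov domain \cite[Corollary 4.3]{KLT}. M. Traizet, who has turned the analogy with minimal surfaces into a correspondence, controls $h$ by Koebe's distortion theorem and a Phragm\'en--Lindel\"of argument \cite{Tra}. A. Eremenko and E. Lundberg combine the distortion theorem with Carleman's $\log\log$ principle \cite[Lemma 3]{EL}. These last two arguments need $F$ to be injective near each end, which is not known in advance for an immersion.

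In this note, we prove the theorem of \cite{HHP} without studying the geometry of the ends. The maximum principle gives $|h| \leq 1$, so the Herglotz formula determines $h$ up to one exponential factor per end. If such a factor were present, an integration by parts would show that $F$ stays bounded along the boundary at that end. Only properness and the finiteness of the number of ends are used, and the two other hypotheses turn out to be consequences.

Several ingredients are borrowed. The bound on $h$ is obtained by the method of L. Ahlfors \cite{Ahl}. Its application to roof functions, with the comparison functions used below, is due to A. Eremenko, who proved in this way that $|\nabla u| \leq 2$ in plane domains (see \cite[Theorem 4.2]{KLT} and \cite[Lemma 2]{EL}). We only pull his argument back by $F$ and adjust the constants. The use of the Herglotz formula and of factorization follows \cite{KLT}, and the reason why $u$ has a pole at each end is already in \cite{HHP}. The step which we have not found in earlier work is the integration by parts in Lemma~\ref{le:h}. It takes the place of the corner analysis, of the Smirnov condition and of the distortion estimates.

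\section{The Weierstrass data}

We work in the setting of \cite[\S 3 and \S 5]{HHP}. The exceptional surface $M$ is simply connected and is identified conformally with the unit disk $D$. Its boundary is $\partial M = S^1 \setminus E$, where $E$ is a closed subset of $S^1$, and we write
\[
\widehat M := M \cup \partial M = \bar D \setminus E \, .
\]
Let $F : \widehat M \longrightarrow \mathbb C$ be an orientation preserving isometric immersion, so that $g = |F'|^2 \, |dz|^2$. Let $U$ be the holomorphic function with $\Re \, U = u$ and $\Im \, U(0)=0$. Both $F$ and $U$ are holomorphic in $D$ and smooth on $\widehat M$, and $F'$ has no zero in $\widehat M$. The function
\[
h := \frac{U'}{F'}
\]
satisfies $|h| = \|\nabla u\|_g$. Hence
\begin{equation}
u>0 \quad \mbox{in } D \, , \qquad u = 0 \quad \mbox{and} \quad |h| = 1 \quad \mbox{on } \partial M \, .
\label{eq:data}
\end{equation}
By the maximum principle, $E$ is not empty.

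Apart from the maximum and reflection principles, our only tool is the Herglotz formula \cite[Chapter 1]{Dur}. It states that, if $G$ is holomorphic in $D$ and $\Re \, G \geq 0$, then
\[
G(z) = i \, \Im \, G(0) + \int_{S^1} \frac{\alpha+z}{\alpha-z} \, d\sigma(\alpha) \, ,
\]
where the finite nonnegative measure $\sigma$ is the weak limit of $\frac{1}{2\pi} \, \Re \, G(re^{i\theta}) \, d\theta$ as $r \to 1$. In particular, if $\Re \, G$ extends continuously by $0$ to $S^1 \setminus \{\alpha_1, \ldots, \alpha_n\}$, then $\sigma$ is carried by the points $\alpha_j$ and
\begin{equation}
G = i \, \mu + \sum_{j=1}^n c_j \, K_j \, , \qquad \mbox{where} \qquad K_j(z) := \frac{\alpha_j+z}{\alpha_j-z} \, ,
\label{eq:herglotz}
\end{equation}
with $\mu = \Im \, G(0)$ and $c_j \geq 0$.

\section{The representation formula for proper immersions}

Here are the four hypotheses made in \cite{HHP}.

\begin{itemize}
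\item[(H-1)] {\em Finitely many ends.} The set $E$ is the union of $n$ disjoint closed arcs $E_1, \ldots, E_n$, possibly reduced to points.

\item[(H-2)] {\em Properness.} $|F(z)| \to \infty$ as $z \in \widehat M$ tends to $E$.

\item[(H-3)] {\em Regular ends.} Along each component of $\partial M$, the direction $F/|F|$ has a limit at both endpoints.

\item[(H-4)] {\em Bounded valence.} The number of preimages of a point under $F$ is bounded independently of the point.
\end{itemize}

We prove their theorem using the first two only.

\begin{theorem}
\label{th:main}
Let $M$ be a simply connected exceptional flat surface, identified with $D$, and suppose that (H-1) and (H-2) hold. Then $E$ consists of $n$ distinct points $\alpha_1, \ldots, \alpha_n$, and there are $a_1, \ldots, a_n>0$ and $\mu \in \mathbb R$ such that
\begin{equation}
U(z) = - \sum_{j=1}^n a_j \, \frac{z+\alpha_j}{z-\alpha_j}
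\qquad \mbox{and} \qquad
dF = e^{i\mu} \, \prod_{k=1}^m \frac{\overline{z_k} \, z-1}{z-z_k} \, dU \, .
\label{eq:main}
\end{equation}
Here $z_1, \ldots, z_m$ are the zeros of $dU$ in $\bar D$, repeated according to multiplicity, and they all lie in $D$.
\end{theorem}

The proof consists of three Lemmas, in which (H-1) and (H-2) are assumed. The first one determines $E$ and $U$, the second one bounds $h$, and the third one determines $h$.

\begin{lemma}
\label{le:U}
Each $E_j$ is a single point $\alpha_j$, and $U = \sum_j a_j \, K_j$ with all $a_j>0$.
\end{lemma}

\begin{proof}
Suppose that $E_j$ has positive length. By (H-2), the function $1/F$ is holomorphic in the part of $D$ close to $E_j$ and tends to $0$ on $E_j$. By Schwarz reflection, it extends holomorphically across the interior of this arc, on which it vanishes. It is then identically $0$, which is absurd. Hence $E_j = \{\alpha_j\}$.

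Now (\ref{eq:herglotz}) applies to $U$ and gives $U = \sum_j a_j \, K_j$ with $a_j \geq 0$. If $a_j=0$, then $|F'| = |U'|$ is bounded on $\partial M$ near $\alpha_j$. So $F$ is bounded on an arc of $\partial M$ ending at $\alpha_j$, contrary to (H-2).
\end{proof}

Next comes Eremenko's estimate, in the form we need.

\begin{lemma}
\label{le:grad}
We have $|h| \leq 1$ in $D$.
\end{lemma}

\begin{proof}
Given $R>|F(0)|$, the set $\{ z \in \widehat M \, : \, |F(z)| \leq R \}$ is compact by (H-2). On this set, the continuous function
\[
\psi := |h| \, \frac{R^2-|F|^2}{R \, (R+2u)}
\]
achieves its maximum at some point $p$. Suppose that $\psi(p)>1$. Then $h(p) \neq 0$ and $|F(p)|<R$. Moreover $p \in D$, since (\ref{eq:data}) gives $\psi \leq 1$ on $\partial M$. Thus $\log \psi$ is smooth near $p$ and has an interior maximum there. But $\log |h|$ is harmonic near $p$, and therefore
\[
\Delta \log \psi = \frac{4 \, |U'|^2}{(R+2u)^2} - \frac{4 R^2 \, |F'|^2}{(R^2-|F|^2)^2}
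= \frac{4 R^2 \, |F'|^2}{(R^2-|F|^2)^2} \, (\psi^2-1) \, .
\]
This is positive at $p$, a contradiction. Hence $\psi \leq 1$. It remains to fix $z \in D$ and let $R \to \infty$.
\end{proof}

By Lemma~\ref{le:U}, $U'$ is a rational function with a pole at each $\alpha_j$. It has no zero on $\partial M$, where $|U'| = |F'|$. Its zeros $z_1, \ldots, z_m$ in $\bar D$ therefore lie in $D$, and they are the zeros of $h$, with the same multiplicities. We set
\[
B(z) := \prod_{k=1}^m \frac{z-z_k}{\overline{z_k} \, z-1} \, ,
\]
with $B := 1$ if $m=0$. This function is holomorphic near $\bar D$ and has modulus $1$ on $S^1$. Since $dF = dU/h$, Theorem~\ref{th:main} follows from our last Lemma.

\begin{lemma}
\label{le:h}
There is $\mu \in \mathbb R$ such that $h = e^{-i\mu} \, B$.
\end{lemma}

\begin{proof}
The function $h/B$ is holomorphic and has no zero in $D$, so we can write $h = e^{-G} \, B$ with $G$ holomorphic. Since $|h| \leq 1$, and since $|B(z)| \to 1$ uniformly as $|z| \to 1$, the maximum principle gives $|h/B| \leq 1$. Thus $\Re \, G \geq 0$ in $D$, while $\Re \, G = \log |B/h|$ tends to $0$ on $\partial M$. By (\ref{eq:herglotz}),
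\[
G = i \, \mu + \sum_{j=1}^n c_j \, K_j \, , \qquad c_j \geq 0 \, .
\]

Suppose that $c_j>0$ for some $j$, and let $\kappa := c_j/a_j$. The pole at $\alpha_j$ cancels in $G - \kappa \, U$, so that
\[
q := \frac{e^{G-\kappa U}}{B}
\]
is holomorphic in a full neighborhood of $\alpha_j$ in $\mathbb C$. Near $\alpha_j$, we have $dF = q \, e^{\kappa U} \, dU$, that is,
\[
\kappa \, dF = d \big( q \, e^{\kappa U} \big) - e^{\kappa U} \, dq \, .
\]
We integrate this identity along a short arc $J \subset \partial M$ ending at $\alpha_j$. Since $|e^{\kappa U}| = 1$ on $J$, we obtain
\[
\kappa \, |F(z)-F(z')| \leq 2 \, \sup_J |q| + \int_J |dq| < \infty
\]
for all $z, z' \in J$. So $F$ is bounded on $J$, contrary to (H-2). Hence all the $c_j$ vanish and $G = i \, \mu$.
\end{proof}

\section{Examples and the remaining hypotheses}

The surfaces given by (\ref{eq:main}) were constructed in \cite[\S 4]{HHP}. We check that they satisfy all four hypotheses. This is not needed for Theorem~\ref{th:main}, but together with it, it shows that (H-1) and (H-2) imply (H-3) and (H-4).

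\begin{proposition}
For any distinct points $\alpha_1, \ldots, \alpha_n \in S^1$, any $a_1, \ldots, a_n>0$ and any $\mu \in \mathbb R$, formula (\ref{eq:main}) defines an exceptional flat surface for which (H-1), \ldots, (H-4) hold.
\end{proposition}

\begin{proof}
Let $E := \{\alpha_1, \ldots, \alpha_n\}$. On $S^1 \setminus E$, we have
\[
z \, U'(z) = - \sum_{j=1}^n \frac{2 \, a_j}{|z-\alpha_j|^2} \neq 0 \, .
\]
So $F' = e^{i\mu} \, U'/B$ is holomorphic and nonzero near each point of $\widehat M$, and (\ref{eq:data}) and (H-1) hold.

Near $\alpha_j$, we use the coordinate $w := K_j(z)$, which maps $D$ onto $\{\Re \, w>0\}$ and $\alpha_j$ to infinity. As $w \to \infty$ with $\Re \, w \geq 0$,
\[
\frac{dF}{dw} = A + O(|w|^{-1}) \qquad \mbox{and} \qquad F = A \, w + O(\log |w|) \, ,
\]
where $A := e^{i\mu} \, a_j/B(\alpha_j) \neq 0$. This gives (H-2) and (H-3).

For $\rho$ large, $A^{-1} \, dF/dw$ has positive real part on the three convex sets $\{\Re \, w \geq \rho\}$ and $\{\Re \, w \geq 0 \, , \ \pm \Im \, w \geq \rho\}$. Integrating along segments, we see that $F$ is injective on each of them. Once these sets are removed at every end, what is left is relatively compact in $\widehat M$, where $F$ is locally injective. Thus $\widehat M$ is covered by finitely many sets on which $F$ is injective, and (H-4) follows.
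\end{proof}

\begin{example}
Properness cannot be weakened to completeness. Take $n=1$, $U = K_1$ and $F = e^U$. This is the universal cover of the exterior of the unit disk, which is exceptional and complete. Here $h = e^{-U}$ is precisely the kind of factor excluded in Lemma~\ref{le:h}, and $F$ winds the boundary infinitely many times around the unit circle.
\end{example}

\section{An open problem}

Lemma~\ref{le:grad} uses only (H-2), whereas the integration by parts in Lemma~\ref{le:h} takes place at an isolated end. We do not know whether $h$ can have a singular inner factor on a properly immersed, simply connected exceptional surface with infinitely many ends.

\end{document}
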